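\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\ren}{\R^N}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\bg}{\bar\gamma}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp summability with a Hardy potential]{Sharp Calder\'on--Zygmund summability for nonlocal operators with a Hardy potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the summability of the solutions to
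$$
(-\Delta_p)^su-\lambda\frac{|u|^{p-2}u}{|x|^{sp}}=f\ \hbox{ in }\Omega,\qquad u=0\ \hbox{ in }\ren\setminus\Omega,
$$
where $s\in(0,1)$, $1<p<N/s$ and $\Omega$ is any open set containing the origin. There are two main results.
\begin{enumerate}
\item For every $\lambda$ below the Hardy constant, the rearrangement of $|u|^{p-1}$ is bounded pointwise by an explicit linear transform of the rearrangement of $f$. In $\ren$ the bound is two-sided for every radially decreasing datum.
\item For every $1<m<N/(sp)$, the Calder\'on--Zygmund estimate for data in $L^m$ holds if and only if $\lambda$ lies below an explicit curve $P(m)$. We find the exact blow-up rate of its constant, the best constant in a Lorentz refinement, and the Lorentz endpoints.
\end{enumerate}
The upper bounds hold for measurable kernels and for potentials in weak $L^{N/sp}$. For $p=2$ the results cover the range left open by Abdellaoui, Medina, Peral and Primo. The main tool is a Hardy inequality whose remainder controls a prescribed level set.
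\end{abstract}

\maketitle

\section{Introduction and description of the problem}

Let $s\in(0,1)$, $1<p<N/s$, and let $\Omega\subset\ren$ be open. We study
\begin{equation}\label{prob}
\left\{\begin{array}{rcll}
\mathcal Lu-V|u|^{p-2}u&=&f&\hbox{ in }\Omega,\\
u&=&0&\hbox{ in }\ren\setminus\Omega,
\end{array}\right.
\end{equation}
where
$$
\mathcal Lu(x):=\hbox{P.V.}\int_{\ren}|u(x)-u(y)|^{p-2}(u(x)-u(y))K(x,y)\,dy.
$$
The kernel and the potential are measurable. With $k(x):=c_0|x|^{-N-sp}$ and $c_0,\lambda>0$, we always assume
\begin{equation}\label{hyp}
k(x-y)\le K(x,y)=K(y,x)\le C_K\,k(x-y),\qquad V^\#(x)\le\frac{\lambda}{|x|^{sp}}.
\end{equation}
Here $g^\#$ is the symmetric decreasing rearrangement of $|g|$ extended by zero, which we also regard as a function of the radius. The \emph{model case} is $K=k$, $V=\lambda|x|^{-sp}$ and $0\in\Omega$. Then $\mathcal L$ is the fractional $p$-Laplacian $(-\Delta_p)^s$. If $p=2$ we choose $c_0$ so that it is the operator $(-\Delta)^s$ with symbol $|\xi|^{2s}$.

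Throughout the paper
$$
n:=N-sp,\qquad \mathcal I:=\Big(0,\frac n{p-1}\Big),\qquad \hat a:=n-(p-1)a.
$$
For $a\in\mathcal I$ one has $(-\Delta_p)^s|x|^{-a}=\Psi(a)|x|^{-(p-1)a-sp}$ away from the origin, where
\begin{equation}\label{Psi}
\Psi(a):=\int_{|y|>1}(1-|y|^{-a})^{p-1}(1-|y|^{-\hat a})\,k(e_1-y)\,dy.
\end{equation}
The maximum $\Lambda:=\Psi(n/p)$ is the optimal constant in the Hardy inequality, see \cite{He,FS}. For $0<\lambda<\Lambda$ the equation $\Psi(a)=\lambda$ has two roots $\g<n/p<\bg$.

Given $1<m<N/(sp)$, we ask when the Calder\'on--Zygmund estimate
\begin{equation}\label{CZ}
\big\||u|^{p-1}\big\|_{L^{m^{**}}(\Omega)}\le C\|f\|_{L^m(\Omega)},\qquad m^{**}:=\frac{mN}{N-spm},
\end{equation}
holds. The relevant curve will be
$$
P(m):=\Psi(a_m),\qquad a_m:=\frac1{p-1}\Big(\frac Nm-sp\Big)\in\mathcal I.
$$
It takes the value $\Lambda$ only at $m_0:=(p_s^*)'$, where $p_s^*:=Np/n$.

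For the Laplacian the question was answered in \cite{BOP}. In the model case with $p=2$, Abdellaoui, Medina, Peral and Primo \cite[Theorems 4.2 and 4.9]{AMPP} proved \eqref{CZ} for
$$
\lambda<J_s(m):=\Lambda\,\frac{4N(m-1)(N-2ms)}{m^2(N-2s)^2}.
$$
For $m\ge m_0$ they gave counterexamples when $\lambda$ is at least
$$
P_s(m):=2^{2s}\frac{\Gamma(\frac{N+2s}2-\frac N{2m})\,\Gamma(\frac N{2m})}{\Gamma(\frac N2-\frac N{2m})\,\Gamma(\frac N{2m}-s)},
$$
which is the value of $P(m)$ for $p=2$. They also showed that $J_s(m)<P_s(m)$ for $m>m_0$, and left the intermediate range open.

For $p=2$ the threshold itself can now be read from the linear theory. The heat kernel bounds of \cite{BGJP} give the size of the Green function of $(-\Delta)^s-\lambda|x|^{-2s}$ in $\ren$, see \cite{FMS,BBGM}. From it Merz \cite{M} derived $L^m$ Hardy and Sobolev estimates in the range $\lambda<P_s(m)$. One may also insert the optimal Hardy inequality of \cite{BJLP} in the proof of \cite{AMPP}. Lorentz endpoints for the local linear operator are obtained from kernel bounds in \cite{LYZ}. For $p\ne2$ no Green function is available. Symmetrization results without potential are proved in \cite{FV1,FV2}, and the behavior at zero and at infinity for the critical equation with Hardy potential is studied by barriers in \cite{LSW}. We know of no sharp summability result for \eqref{prob} with $p\neq2$.

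We will show that, for every $p$ and every $0<\lambda<\Lambda$, problem \eqref{prob} is governed by the transform
\begin{equation}\label{S}
Sf(r):=\int_0^r\Big(\frac\rho r\Big)^{(p-1)\bg}\rho^{sp}f^\#(\rho)\frac{d\rho}\rho+\int_r^\infty\Big(\frac\rho r\Big)^{(p-1)\g}\rho^{sp}f^\#(\rho)\frac{d\rho}\rho,
\end{equation}
which is linear in $f^\#$ even when the equation is nonlinear. Under \eqref{hyp} alone,
\begin{equation}\label{main}
u^\#(r)^{p-1}\le C\,Sf(r)\qquad\hbox{for all }r>0
\end{equation}
(Theorem \ref{upper}). In the model case in $\ren$ the reverse inequality holds for each radially decreasing $f\ge0$ (Theorem \ref{lower}). The following facts are then proved in Theorems \ref{lorentz} and \ref{summ}, where optimality refers to the model case.
\begin{enumerate}
\item Estimate \eqref{CZ} holds if and only if $\lambda<P(m)$.
\item As $\lambda\uparrow P(m)$, its best constant has the exact order $(P(m)-\lambda)^{-1+sp/N}$ if $m\ne m_0$, and $(\Lambda-\lambda)^{-1+sp/(2N)}$ if $m=m_0$.
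\item A Lorentz estimate stronger than \eqref{CZ} has best constant $(P(m)-\lambda)^{-1}$.
\item If $\lambda=P(m)<\Lambda$, exactly one Lorentz estimate survives, from $L^{m,1}$ to $L^{m^{**},\infty}$.
\end{enumerate}
To our knowledge \eqref{main} under \eqref{hyp} and the rates in (2) have not been stated before even for $p=2$. We do not determine the exact value of the constant in \eqref{CZ}, nor a pointwise bound for $\lambda=\Lambda$.

Section \ref{tools} contains the notions of solution, a comparison principle and a computation for radial functions. In Section \ref{sec:hardy} we prove the Hardy inequality which replaces the Green function. Section \ref{sec:point} gives \eqref{main} and its converse. Summability is treated in Section \ref{sec:summ}. There we also reach, for $p=2$, the endpoint $s_1=s$ of the $W^{s_1,m^*}$ regularity in \cite[Theorem 4.9]{AMPP}.

\section{Functional framework and preliminary tools}\label{tools}

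Constants may depend on $N,s,p,c_0$ without mention, and $A\asymp B$ means $cB\le A\le CB$. We normalize the Lorentz quasinorms by
$$
\|g\|_{m,\sigma}:=\|r^{N/m}g^\#(r)\|_{L^\sigma((0,\infty),\,dr/r)},
$$
so that $\|g\|_{m,m}$ is a multiple of $\|g\|_{L^m}$.

Let $\kappa$ be the image of $k(e_1-y)\,dy$ on $\{|y|>1\}$ under $t=\log|y|$. It has a positive continuous density on $(0,\infty)$, and $\int\min\{1,t^p\}\,d\kappa<\infty$ because $t\le|e_1-y|$. By the inversion $y\mapsto y/|y|^2$, the image of $k(e_1-y)\,dy$ on $\{|y|<1\}$ under $t=-\log|y|$ is $e^{-nt}d\kappa$.

The function $\Psi$ is $C^1$, tends to zero at both ends of $\mathcal I$, and
$$
\Psi'(a)=(p-1)\int_0^\infty t(1-e^{-at})^{p-2}(e^{-at}-e^{-\hat at})\,d\kappa
$$
has the sign of $\hat a-a=n-pa$. Hence, for $0<\lambda<\Lambda$,
\begin{equation}\label{gap}
\Psi'(\g)>0>\Psi'(\bg),\qquad \Psi(a)-\lambda\ge c\,(a-\g)(\bg-a)\quad\hbox{on }[\g,\bg],
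\end{equation}
and $\lambda<P(m)$ is equivalent to $\g<a_m<\bg$.

Write $\delta u:=u(x)-u(y)$ inside double integrals and set
$$
\E(u,\varphi):=\frac12\iint_{\R^{2N}}|\delta u|^{p-2}\delta u\;\delta\varphi\;K\,dx\,dy.
$$
Let $\D(\Omega)$ be the closure of $C_0^\infty(\Omega)$ in $\{u\in L^{p_s^*}(\ren):\E(u,u)<\infty\}$, normed by $\E(u,u)^{1/p}$. For $\Omega=\ren$ it is this whole space \cite{BGV}. The space $\D(\Omega)$ is reflexive and is stable under Lipschitz functions, of one or several variables, which vanish at the origin. If $u_j$ is bounded in $\D(\Omega)$ and $u_j\to u$ a.e., then $u\in\D(\Omega)$ and $\E(u_j,\varphi)\to\E(u,\varphi)$ for $\varphi\in\D(\Omega)$, since $|\delta u_j|^{p-2}\delta u_j$ converges weakly in $L^{p'}(K\,dx\,dy)$. The Hardy and rearrangement inequalities of \cite{FS}, followed by the Hardy--Littlewood inequality, give
\begin{equation}\label{Hardy}
\E(u,u)\ge\Lambda\int_{\ren}\frac{(u^\#)^p}{|x|^{sp}}\,dx\ge\frac\Lambda\lambda\int_\Omega|V||u|^p\,dx,\qquad u\in\D(\Omega).
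\end{equation}
We denote by $\mathcal F$ the set of functions $f$ such that $\int|f\varphi|\le C_f\,\E(\varphi,\varphi)^{1/p}$ on $\D(\Omega)$. It contains $L^{m_0}(\Omega)$, and also $V|u|^{p-1}$ for $u\in\D(\Omega)$.

\begin{Definition}\label{def}
If $f\in\mathcal F$, an \emph{energy solution} of \eqref{prob} is a function $u\in\D(\Omega)$ with
$$
\E(u,\varphi)=\int_\Omega(V|u|^{p-2}u+f)\varphi\,dx\qquad\hbox{for all }\varphi\in\D(\Omega).
$$
Subsolutions are defined with $\le$ and $\varphi\ge0$. For general $f$, a \emph{solution} is an a.e.\ limit of energy solutions whose data $f_j\in\mathcal F$ satisfy $|f_j|\le|f|$ and $f_j\to f$ a.e.
\end{Definition}

Solutions are constructed by approximation in \cite{AMPP,KMS} too. Some selection is needed because of the singular solutions which behave like $|x|^{-\bg}$, see \cite{CW}. The weak formulation is checked in Proposition \ref{weak}.

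For $0\le g\in\mathcal F$ let $\G g\in\D(\Omega)$ be the unique solution of $\mathcal Lw=g$, obtained by minimization. Testing with the positive part of a difference shows that $\G g$ increases with $g$ and $\Omega$. By the convergence property above, $\G$ commutes with increasing limits in both. We extend it by increasing limits to all measurable $g\ge0$. For $V,f\ge0$ and any $\lambda>0$, the \emph{minimal solution} is
\begin{equation}\label{iter}
u_f:=\lim_jw_j\in[0,\infty],\qquad w_0:=0,\quad w_{j+1}:=\G(Vw_j^{p-1}+f).
\end{equation}
It increases with $f$, $V$ and $\Omega$, commutes with increasing limits, and satisfies $u_{tf}^{p-1}=tu_f^{p-1}$ for $t>0$. In the model case in $\ren$ we also have $u_{f(t\,\cdot)}(x)^{p-1}=t^{-sp}u_f(tx)^{p-1}$.

The next lemma is the usual consequence of Picone's inequality.

\begin{Lemma}\label{compar}
Let $\lambda<\Lambda$, $V\ge0$ and $0\le f\in\mathcal F$. Then $u_f$ is an energy solution, and every nonnegative energy subsolution lies below it.
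\end{Lemma}

\begin{proof}
Start \eqref{iter} from any nonnegative subsolution, for instance $0$. The sequence increases, so $\E(w_j,w_j)\le\int(Vw_j^p+fw_j)$. By \eqref{Hardy} it is bounded, and its limit is an energy solution above $u_f$. It remains to show that an energy solution $v\ge w:=u_f$ equals $w$. If $f=0$ both vanish by \eqref{Hardy}, so let $f\not\equiv0$.

Put $v_j:=\min\{v,j\}$ and $\varphi_j:=v_j^p(w+1/j)^{1-p}\in\D(\Omega)$. The discrete Picone inequality \cite{A,BF} states that
$$
R_j:=|\delta v_j|^p-|\delta w|^{p-2}\delta w\,\delta\varphi_j\ge0,
$$
and that an expression of this form vanishes only if the quotient of the two functions takes the same value at $x$ and $y$. We have
$$
\frac12\iint R_jK+\int(Vw^{p-1}+f)\varphi_j=\E(v_j,v_j)\le\E(v,v)=\int(Vv^p+fv).
$$
If $w(x)=0<v(x)$ and $w(y)>0$, then $R_j\to\infty$. Thus $w>0$ a.e.\ on $\{v>0\}$ by Fatou's lemma. As $v\ge w$, the lower limit of the second integral is then at least $\int(Vv^p+fv)$. Hence $\lim R_j=0$ a.e., and $v=tw$ for a constant $t$. The equation gives $t^{p-1}f=f$, so $t=1$.
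\end{proof}

In particular, if $\lambda<\Lambda$, then for every $f\ge0$ the function $u_f$ is the increasing limit of energy solutions with truncated data.

We will work with powers of variable exponent. Fix a compact interval $\mathcal J\subset\mathcal I$ and $\e_0>0$ with $2\e_0<\min\{a,\hat a\}$ on $\mathcal J$. A \emph{profile} is a pair of $C^1$ functions $\alpha:\R\to\mathcal J$ and $h:\R\to(0,\infty)$ such that $\alpha'$ is bounded and $h'=\alpha h$.

\begin{Lemma}\label{radial}
Let $K=k$ and let $(\alpha,h)$ be a profile with limits $\alpha(+\infty)<n/p<\alpha(-\infty)$. Put $z:=-\log|x|$. Then $v(x):=h(z)$ belongs to $\D(\ren)$ and solves $\mathcal Lv=\mathcal N(z)|x|^{-sp}v^{p-1}$ in the energy sense, where
$$
|\mathcal N(z)-\Psi(\alpha(z))|\le C(\mathcal J)\sup_{t\in\R}e^{-\e_0|t|}|\alpha'(z+t)|.
$$
\end{Lemma}

\begin{proof}
Let $q_\pm$ be the mean of $\alpha$ between $z$ and $z\pm t$. The function $e^{-nz/p}h(z)$ decays exponentially at $\pm\infty$. So $v\in L^{p_s^*}$, and
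$$
\E(v,v)=\int_{\ren}\frac{v^p}{|x|^{sp}}\int_0^\infty(1-e^{-q_-t})^p\,d\kappa\,dx<\infty.
$$
Restrict the kernel to the symmetric set $|\log(|y|/|x|)|>t_0$. The corresponding operator, applied to $v$, gives $|x|^{-sp}v^{p-1}$ times
$$
\int_{t_0}^\infty\Big[(1-e^{-q_-t})^{p-1}-e^{-\hat q_+t}(1-e^{-q_+t})^{p-1}\Big]d\kappa.
$$
If $q_\pm$ are replaced by $\alpha(z)$, this is the integrand of $\Psi(\alpha(z))$. The derivatives of the bracket with respect to $q_\pm$ are bounded by $Ct^{p-1}e^{-2\e_0t}$, and $|q_\pm-\alpha(z)|$ is at most $te^{\e_0t}$ times the supremum in the statement. Thus the integral converges boundedly, as $t_0\to0$, to a function $\mathcal N$ with the stated bound. Since $|x|^{-sp}v^{p-1}\in\mathcal F$, dominated convergence applies in the weak formulation.
\end{proof}

\section{A Hardy inequality with a remainder on one level set}\label{sec:hardy}

The aim of this section is the following inequality.

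\begin{Theorem}\label{key}
Let $0<\lambda<\Lambda$. There are constants $c,C>0$ and an increasing Lipschitz function $\Phi$ on $[0,\infty)$ such that
\begin{equation}\label{growth}
0\le\Phi(t)\le Ct^{\hat a/a}\qquad\hbox{for }t\ge0\hbox{ and }a\in\{\g,\bg\},
\end{equation}
and, for all $0\le u\in\D(\ren)$,
\begin{equation}\label{keyineq}
\E(u,\Phi(u))\ge\lambda\int_{\ren}\frac{(u^\#)^{p-1}\Phi(u^\#)}{|x|^{sp}}\,dx+c\,|\{u\ge1\}|^{n/N}.
\end{equation}
The constants are uniform for $\lambda$ in compact subsets of $(0,\Lambda)$.
\end{Theorem}

We decompose the energy into interactions between pairs of level sets, as Almgren and Lieb do in \cite{AL}. After symmetrization each interaction is a convex function of the weighted measures of the two sets. We replace it by its tangent plane along a power whose exponent moves slowly from $\g$ to $\bg$.

Let $(\alpha,h)$ be a profile. Set $\phi(z):=e^{nz}h(z)^{1-p}$, so that $\phi'=\hat\alpha\phi$, and define $\Phi$ by $\Phi(h(z))=\phi(z)$ and $\Phi(0)=0$. For measurable $u\ge0$ put
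$$
X(z):=\int_{\{u^\#>h(z)\}}\frac{dx}{|x|^{sp}}=C\,|\{u>h(z)\}|^{n/N},\qquad Y(z):=e^{nz}X(z).
$$
By Tonelli's theorem,
\begin{equation}\label{cake}
n\int_\R Y\,dz=\int_{\ren}\frac{(u^\#)^{p-1}\Phi(u^\#)}{|x|^{sp}}\,dx.
\end{equation}
For $z'<z$ we write $\ell:=z-z'$ and
$$
G(z,z'):=(h(z)-h(z'))^{p-1}(\phi(z)-\phi(z')),\qquad \nu(z,z'):=-e^{-nz}\partial_z\partial_{z'}G.
$$
Let $a=\alpha(z)$, $b=\alpha(z')$, and let $q$ be the mean of $\alpha$ on $[z',z]$. Differentiating,
\begin{equation}\label{nu}
\nu=(p-1)(1-e^{-q\ell})^{p-2}\Big[(p-2)ab\,e^{-q\ell}\,\frac{1-e^{-\hat q\ell}}{1-e^{-q\ell}}+a\hat b\,e^{-\hat q\ell}+\hat ab\,e^{-q\ell}\Big].
\end{equation}
As a function of $(a,b,q)\in\mathcal J^3$ and $\ell>0$, this satisfies
\begin{equation}\label{nubound}
|\nu|+|\nabla_{a,b,q}\,\nu|\le C\ell^{p-2}e^{-2\e_0\ell}.
\end{equation}
The same computation shows that $\nu$ is a positive multiple of
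\begin{equation}\label{sign}
\Phi'(h(z))+\Phi'(h(z'))+(p-2)\frac{\Phi(h(z))-\Phi(h(z'))}{h(z)-h(z')}.
\end{equation}
Since $G$ and $\partial_zG$ vanish on the diagonal,
\begin{equation}\label{Grep}
G(z_1,z_2)=\iint_{z_2<z'<z<z_1}e^{nz}\nu\,dz\,dz'.
\end{equation}

Let $\nu_a(\ell)$ be the value of \eqref{nu} for $a=b=q$. It corresponds to $h=e^{az}$ and $\Phi(t)=t^{\hat a/a}$. In this case $\Phi'$ is monotone, so the quotient in \eqref{sign} is at most the larger of the first two terms. As $p>1$, we get $\nu_a>0$. Moreover, \eqref{Grep} with $z_1=0$ and $z_2=-t$ reads
\begin{equation}\label{powerrep}
n(1-e^{-at})^{p-1}(1-e^{-\hat at})=\int_0^t\nu_a(\ell)\big(1-e^{n(\ell-t)}\big)\,d\ell.
\end{equation}
For a general profile and $p<2$, $\nu$ may change sign. This is the reason for the cut-off $\theta$ in the next lemma.

\begin{Lemma}\label{level}
Let $\theta(z,z')\in[0,1]$ be measurable and let $\omega\ge0$ be bounded and measurable. Assume that
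\begin{itemize}
\item[(a)] $\theta\nu\ge0$, and $G(z_1,z_2)\ge\iint_{z_2<z'<z<z_1}e^{nz}\theta\nu$ whenever $z_2<z_1$;
\item[(b)] $|(\theta\nu)(z,z')-\nu_{\alpha(\zeta)}(\ell)|\le\ell^{p-1}e^{-\e_0\ell}\omega(\zeta)$ both for $\zeta=z$ and for $\zeta=z'$.
\end{itemize}
Then, with $C=C(\mathcal J)$, every $u\ge0$ with $Y\in L^1(\R)$ satisfies
$$
\E(u,\Phi(u))\ge n\int_\R\big(\Psi(\alpha)-C\omega\big)Y\,dz.
$$
\end{Lemma}

\begin{proof}
Let $E:=\{u>h(z)\}\subset E':=\{u>h(z')\}$, and let $B_r\subset B_R$ be the centered balls with the same measures. For $k_j:=\min\{k,j\}$ we have $\int_E\int_{\ren\setminus E'}k_j=|E|\,\|k_j\|_{L^1}-\int_E\int_{E'}k_j$. The Riesz rearrangement inequality and monotone convergence give
\begin{align*}
\int_E\int_{\ren\setminus E'}K&\ge\int_{B_r}\int_{\ren\setminus B_R}k=\int_0^\infty\int_{Re^{-t}<|x|<r}\frac{dx}{|x|^{sp}}\,d\kappa(t)\\
&=\int_0^\infty\big(X(z)-e^{-nt}X(z')\big)_+d\kappa(t).
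\end{align*}
Write $\E(u,\Phi(u))$ as an integral over $\{u(x)>u(y)\}$ and apply (a), letting $z_2\to-\infty$ where $u(y)=0$. By Tonelli's theorem,
\begin{equation}\label{twolevel}
\E(u,\Phi(u))\ge\iint_{z'<z}\theta\nu\int_0^\infty\big(Y(z)-e^{n(\ell-t)}Y(z')\big)_+d\kappa(t)\,dz\,dz'.
\end{equation}
Keep only $t>\ell$ and drop the positive part. The inner integral is then at least $A_1(\ell)Y(z)-A_2(\ell)Y(z')$, where
$$
A_1(\ell):=\int_\ell^\infty d\kappa\ \ge\ A_2(\ell):=\int_\ell^\infty e^{n(\ell-t)}\,d\kappa.
$$
If we first restrict \eqref{twolevel} to $\ell>\ell_0>0$, both resulting integrals converge absolutely. A translation in the second one gives the lower bound
$$
\int_\R Y(z)\int_{\ell_0}^\infty\big[(\theta\nu)(z,z-\ell)A_1(\ell)-(\theta\nu)(z+\ell,z)A_2(\ell)\big]\,d\ell\,dz.
$$
Now $\int_0^\infty\ell^{p-1}e^{-\e_0\ell}A_1\,d\ell\le C\int\min\{1,t^p\}\,d\kappa<\infty$. Hence, by (b), the integral in $\ell$ is at least
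$$
\int_{\ell_0}^\infty\nu_{\alpha(z)}(A_1-A_2)\,d\ell-C\omega(z).
$$
By \eqref{powerrep} and \eqref{Psi}, the first term increases to $n\Psi(\alpha(z))$ as $\ell_0\downarrow0$.
\end{proof}

Choosing $\alpha\equiv a$, $\theta\equiv1$ and $\omega\equiv0$ we obtain the following result. It is due to Frank and Seiringer \cite{FS} for $a=n/p$, and to Bogdan, Jakubowski, Lenczewska and Pietruska-Pa\l uba \cite{BJLP} for $p=2$ (with $u$ in place of $u^\#$).

\begin{Corollary}\label{power}
If $a\in\mathcal I$ and $u\ge0$, then
$$
\E(u,u^{\hat a/a})\ge\Psi(a)\int_{\ren}\frac{(u^\#)^{n/a}}{|x|^{sp}}\,dx
$$
whenever the right-hand side is finite.
\end{Corollary}

\begin{proof}[Proof of Theorem \ref{key}]
Take $\mathcal J=[\g,\bg]$ and, for small $\e>0$, the profile given by
$$
\alpha'=\e w,\qquad w:=(\alpha-\g)(\bg-\alpha),\qquad\alpha(0)=n/p,\qquad h(0)=1.
$$
Until $\e$ is fixed, constants do not depend on it. The function $\Pi(z):=\log\Phi'(h(z))=\log(\hat\alpha/\alpha)+nz-p\log h$ satisfies
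$$
\Pi'=n-p\alpha-\frac{\e n w}{\alpha\hat\alpha}.
$$
As a function of $\alpha$, the right-hand side has derivative $-p+O(\e)$, and it is positive at $\g$ and negative at $\bg$. Hence $-C\e\le\Pi''<0$, and $\Pi$ has its maximum at a point $z_0$ with $\alpha(z_0)=n/p+O(\e)$. In particular $\Phi$ is Lipschitz. On $I:=[z_0-\e^{-1/3},z_0+\e^{-1/3}]$ we have $\Pi\ge\Pi(z_0)-C\e^{1/3}$ and $\alpha=n/p+O(\e^{2/3})$. So, for small $\e$,
\begin{equation}\label{onI}
\Phi'\circ h\ge(2-p)\max\Phi'\quad\hbox{ and }\quad w\ge w(0)/2\qquad\hbox{on }I.
\end{equation}
Define $\theta(z,z'):=1-|I\cap(z',z)|/|I|$.

\emph{Condition (a).} If $p\ge2$, then \eqref{sign} is positive. Let $p<2$ and $\theta>0$, so that $z<\max I$ or $z'>\min I$. In the first case, the concavity of $\Pi$ and \eqref{onI} give $(2-p)\Phi'\le\Phi'(h(z))$ on $(0,h(z)]$. In the second case they give $(2-p)\Phi'\le\Phi'(h(z'))$ on $[h(z'),\infty)$. In both cases \eqref{sign} is positive. Thus $\theta\nu\ge0$.

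The definition of $G$ gives $G(z_1,z_2)\ge G(z_1,\xi)+G(\xi,z_2)$ for $z_2<\xi<z_1$. By \eqref{Grep}, for every $\xi\in\R$,
$$
G(z_1,z_2)\ge\iint_{z_2<z'<z<z_1}e^{nz}\nu\,\mathbf 1_{\{\xi\notin(z',z)\}}\,dz\,dz'.
$$
Averaging over $\xi\in I$ completes the proof of (a).

\emph{Condition (b).} The oscillation of $\alpha$ on $[z',z]$ equals $\e\int_{z'}^zw$, and $1-\theta\le C\e^{1/3}\int_{z'}^zw$ by \eqref{onI}. Since $|w'|\le C\e w\le\e_0w$, we have $\int_{z'}^zw\le\ell e^{\e_0\ell}w(\zeta)$ for $\zeta\in\{z,z'\}$. By \eqref{nubound}, condition (b) holds with $\omega=C\e^{1/3}w$.

Let $0\le u\in\D(\ren)$. As $\Phi$ is Lipschitz, \eqref{cake} and \eqref{Hardy} show that $Y\in L^1$. By Lemma \ref{level} and \eqref{gap}, we can fix $\e$ so small that
$$
\E(u,\Phi(u))\ge n\int_\R(\lambda+cw)Y\,dz.
$$
On $(-1,0)$ we have $w\ge c$ and $Y\ge c|\{u\ge1\}|^{n/N}$. Together with \eqref{cake} this proves \eqref{keyineq}.

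Finally, $\alpha$ tends exponentially fast to $\g$ at $-\infty$ and to $\bg$ at $+\infty$. Hence $h(z)\ge ce^{az}$ on $\R$ for $a\in\{\g,\bg\}$, and so $\phi=e^{nz}h^{1-p}\le Ch^{\hat a/a}$. This is \eqref{growth}. All the choices are locally uniform in $\lambda$.
\end{proof}

For the exponent $m_0$ we will also need the term that was discarded in \eqref{twolevel}.

\begin{Lemma}\label{near}
Let $\mu:=\sqrt{\Lambda-\lambda}>0$, $0\le u\in\D(\ren)$ and $Q:=\E(u,u)-\lambda\int|x|^{-sp}(u^\#)^p$. Then $\|u\|_{L^{p_s^*}}^p\le C\mu^{-2+sp/N}Q$, with $C$ independent of $\lambda$.
\end{Lemma}

\begin{proof}
Take $h=e^{nz/p}$ and $\theta\equiv1$, and write $Y_1=Y(z)$, $Y_2=Y(z-\ell)$, $Z(t)=Y_1-e^{n(\ell-t)}Y_2$. The inner integral in \eqref{twolevel} exceeds $A_1Y_1-A_2Y_2$ by $\int_0^\ell Z_+\,d\kappa+\int_\ell^\infty Z_-\,d\kappa$. If $|t-\ell|\le c|Y_1-Y_2|/(Y_1+Y_2)$, then $|Z(t)-(Y_1-Y_2)|\le|Y_1-Y_2|/2$. So for $1\le\ell\le2$ the excess is at least $c(Y_1-Y_2)^2/(Y_1+Y_2)$, with $0/0=0$. Keeping it in the proof of Lemma \ref{level},
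$$
Q\ge n\mu^2\int_\R Y\,dz+c\int_1^2\int_\R\frac{(Y_1-Y_2)^2}{Y_1+Y_2}\,dz\,d\ell.
$$
By the Cauchy--Schwarz inequality, $\int|Y_1-Y_2|\,dz\le CQ/\mu$ for some $\ell\in[1,2]$. As $X$ is nonincreasing, for each $\zeta$,
$$
Y(\zeta)\le C\int_{\zeta-\ell}^\zeta Y\,dz=C\int_{-\infty}^\zeta(Y_1-Y_2)\,dz\le CQ/\mu.
$$
Therefore $\|u\|_{L^{p_s^*}}^p=C\big(\int Y^{N/n}\big)^{n/N}\le C(Q/\mu)^{sp/N}(Q/\mu^2)^{n/N}$.
\end{proof}

\section{Pointwise estimates for the rearrangement of the solutions}\label{sec:point}

In this section $0<\lambda<\Lambda$. The constants in both theorems depend only on $N,s,p,c_0,\lambda$, and they are uniform for $\lambda$ in compact subsets of $(0,\Lambda)$. The two powers in \eqref{S} combine into $\min\{(\rho/r)^\g,(\rho/r)^{\bg}\}^{p-1}$. Hence
\begin{equation}\label{mono}
r^{(p-1)\g}Sf(r)\hbox{ is nonincreasing and }r^{(p-1)\bg}Sf(r)\hbox{ is nondecreasing.}
\end{equation}

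\subsection{The upper bound}

\begin{Theorem}\label{upper}
Let $\Omega$ be any open set and assume \eqref{hyp}. Every solution of \eqref{prob} satisfies $u^\#(r)^{p-1}\le C\,Sf(r)$ for all $r>0$. The same bound holds for $u_f$ when $V,f\ge0$.
\end{Theorem}

\begin{proof}
If $u_j\to u$ a.e., then $u^\#\le\liminf u_j^\#$. So we may assume that $u\not\equiv0$ is an energy solution, and that $Sf$ is finite. Let $t=u^\#(r)>0$ and test with $\varphi=\sgn(u)\Phi(|u|/t)$, where $\Phi$ is given by Theorem \ref{key}. Taking absolute values does not increase differences, so $\E(u,\varphi)\ge\E(|u|,|\varphi|)$. By the Hardy--Littlewood inequality,
$$
t^{p-1}\E\big(|u|/t,\Phi(|u|/t)\big)\le\int_{\ren}\Big(\lambda\frac{(u^\#)^{p-1}}{|x|^{sp}}+f^\#\Big)\Phi(u^\#/t)\,dx.
$$
Apply \eqref{keyineq} to $|u|/t$. The potential terms are finite and cancel. Since $|\{|u|\ge t\}|\ge|B_r|$, we obtain
\begin{equation}\label{self}
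u^\#(r)^{p-1}\le Cr^{-n}\int_0^\infty\Phi\Big(\frac{u^\#(\rho)}{u^\#(r)}\Big)\rho^Nf^\#(\rho)\frac{d\rho}\rho.
\end{equation}

For $\e>0$ let $W(r):=Sf(r)^{1/(p-1)}+\e r^{-n/p}$. As $u\in L^{p_s^*}$, the number $\Theta:=\sup u^\#/W$ is finite. Choose $r$ with $u^\#(r)\ge\Theta W(r)/2$. By \eqref{mono} and $\g<n/p<\bg$,
$$
\frac{u^\#(\rho)}{u^\#(r)}\le2\frac{W(\rho)}{W(r)}\le2\Big(\frac r\rho\Big)^a,\qquad a=\bg\hbox{ if }\rho<r,\quad a=\g\hbox{ if }\rho>r.
$$
Insert this in \eqref{self}, and use \eqref{growth} and the identity $r^{-n}(r/\rho)^{\hat a}\rho^N=(\rho/r)^{(p-1)a}\rho^{sp}$. We get $u^\#(r)^{p-1}\le C\,Sf(r)\le CW(r)^{p-1}$. Thus $\Theta$ is bounded independently of $\e$, and we let $\e\to0$.
\end{proof}

\subsection{The bound is attained by every decreasing datum}

\begin{Theorem}\label{lower}
Consider the model case with $\Omega=\ren$, and let $f\ge0$ be radial and nonincreasing. Then
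$$
c\,Sf(|x|)\le u_f(x)^{p-1}\qquad\hbox{for a.e. }x\in\ren.
$$
Consequently $(u_f^\#)^{p-1}\asymp Sf$, and $u_f$ is finite a.e.\ if and only if $Sf(1)<\infty$.
\end{Theorem}

\begin{proof}
For $a\in\{\g,\bg\}$ and $j\in\mathbb Z$ let $F_j^a:=e^{-j((p-1)a+sp)}f(e^{-j})$. Since $f$ is nonincreasing,
\begin{equation}\label{sums}
Sf(1)\le C\sum_{j\le0}F_j^\g+C\sum_{j\ge0}F_j^{\bg}.
\end{equation}
We will find $M$ and $C$, independent of $f$, such that each of the two sums is at most $Cu_f^{p-1}$ a.e.\ in $B_{e^{-M}}$. By scaling, this gives $Sf(r)\le Cu_f^{p-1}$ a.e.\ in $B_{e^{-M}r}$ for all rational $r$, and \eqref{mono} yields the theorem.

Fix $a_-<\g$ and $a_+>\bg$ in $\mathcal I$, and an interval $\mathcal J$ with $[a_-,a_+]$ in its interior. We will choose $\e<\min\{1,\e_0\}$ and $\delta<1/2$ small, and then $M$ large.

\emph{Step 1: a profile adapted to the first sum.} Write $F_j=F_j^\g$, fix $j_0<0$ and put $T_j:=F_{j_0}+\dots+F_j$ for $j_0\le j\le0$. We may assume $T_0>0$. Let $i\le0$ be the largest index with $F_i\ge\delta T_i>0$; the first index with $F_j>0$ has this property. Define $g_i:=\delta$, $g_j:=\log(T_j/T_{j-1})$ for $i<j\le0$, and $g_j:=0$ otherwise. Since $-\log(1-t)\le2t$ on $[0,1/2]$,
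\begin{equation}\label{gj}
0\le g_j\le2\delta,\qquad g_jT_j\le2F_j\qquad(i\le j\le0).
\end{equation}
Let $b(t):=\sech(\e t)$ and $\psi:=c_\e(2b^2-b)$, where $c_\e:=\e/((4-\pi)(p-1))$. Then $(p-1)\int_\R\psi=1$. Set
$$
\eta(z):=\sum_jg_j\psi(z-j),\qquad\Sigma(z):=c_\e\sum_jg_jb(z-j).
$$
From $0<b\le1$ and $|b'|\le\e b$ we get
$$
|\eta|\le\Sigma\le C\delta,\qquad|\eta'|\le3\e\Sigma,\qquad\Sigma(z+t)\le e^{\e|t|}\Sigma(z),\qquad\Sigma(z)\ge c_\e\delta e^{-\e|z-i|}.
$$
Take a smooth monotone $\chi$, equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$, and let
$$
\alpha(z):=\g+(a_+-\g)\chi(z-i)+\eta(z).
$$
Normalize $h$ by $H(i)=T_i$, where $H(z):=(e^{-\g z}h(z))^{p-1}$. For small $\delta$, Lemma \ref{radial} applies to $v(x)=h(z)$ and gives
\begin{equation}\label{res}
\mathcal N(z)\le\Psi(\alpha(z))+C\e\Sigma(z)+Ce^{-\e_0|z-i|}.
\end{equation}
So far the constants $C$ are independent of $\e$ and $\delta$.

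\emph{Step 2: localization of the error.} We claim that, for suitable $\e,\delta,M$,
\begin{equation}\label{local}
(\mathcal N(z)-\lambda)_+\le C\sum_{|j-z|\le M}g_j,
\end{equation}
where from now on constants may depend on these three parameters. For $z\le i-M$ we have $\alpha=a_++\eta$ and $\Psi(a_+)<\lambda$. So \eqref{res} gives $\mathcal N<\lambda$ there, if $\delta$ is small and $M$ is large. For $|z-i|\le M$ the claim holds because $\mathcal N$ is bounded and $g_i=\delta$.

For $z\ge i+M$ we have $\alpha=\g+\eta$. If $\e$ and $\delta$ are small, the first two terms in \eqref{res} add up to at most $\lambda+\Psi'(\g)(\eta+\Sigma/4)$. If $M$ is then large, the third is at most $\Psi'(\g)\Sigma/4$, because $\e<\e_0$. Thus
$$
\mathcal N(z)-\lambda\le\Psi'(\g)\,c_\e\sum_jg_j\Big(2b^2-\frac b2\Big)(z-j).
$$
Taking $M$ with $b(M)\le1/4$, the terms with $|z-j|>M$ are nonpositive. This proves \eqref{local}.

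\emph{Step 3: comparison.} We have $(p-1)\int_{-\infty}^t\psi=\mathbf 1_{\{t\ge0\}}+O(e^{-\e|t|})$. Hence, for $i\le j\le0$,
$$
\log\frac{H(j)}{H(i)}=(p-1)\int_i^j\eta=\sum_{i<l\le j}g_l+O(1)=\log\frac{T_j}{T_i}+O(1).
$$
So $H(z)\asymp T_j$ for such $j$ and $|z-j|\le M$. By \eqref{local} and \eqref{gj},
$$
(\mathcal N-\lambda)_+\frac{v^{p-1}}{|x|^{sp}}=(\mathcal N-\lambda)_+H(z)e^{((p-1)\g+sp)z}\le C\sum_{|j-z|\le M}f(e^{-j})\le Cf(e^{-M}|x|).
$$
The left-hand side belongs to $\mathcal F$, and $v$ is a subsolution for this datum. Lemma \ref{compar}, monotonicity and scaling give $v(x)\le Cu_f(e^{-M}x)$ a.e. Since $v^{p-1}\ge H(0)\ge cT_0$ in $B_1$, we conclude that $T_0\le Cu_f^{p-1}$ a.e.\ in $B_{e^{-M}}$. Now let $j_0\to-\infty$.

\emph{Step 4: the second sum.} We reverse the direction of $z$. Let $F_j=F_j^{\bg}$ and $T_j:=F_j+\dots+F_{j_0}$ for $0\le j\le j_0$. Let $i\geq0$ be the smallest index with $F_i\ge\delta T_i>0$. Put $g_i:=\delta$, $g_j:=\log(T_j/T_{j+1})$ for $0\le j<i$, and $g_j:=0$ otherwise. Define $\eta$ as before and
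$$
\alpha(z):=\bg+(a_--\bg)\chi(i-z)-\eta(z),\qquad H(z):=(e^{-\bg z}h(z))^{p-1},\qquad H(i)=T_i.
$$
We have $\Psi(a_-)<\lambda$ and $\Psi(\bg-\eta)=\lambda+|\Psi'(\bg)|\eta+o(\eta)$. So Step 2, with the two half-lines exchanged, gives \eqref{local}. For $0\le j\le i$ the bounds \eqref{gj} hold, and $\log(H(j)/H(i))=(p-1)\int_j^i\eta=\log(T_j/T_i)+O(1)$. Step 3 then gives $T_0\le Cu_f^{p-1}$ a.e.\ in $B_{e^{-M}}$, and we let $j_0\to\infty$.
\end{proof}

\section{Optimal summability and best constants}\label{sec:summ}

Throughout this section $1<m<N/(sp)$. Optimality always refers to the minimal solutions of the model case with data $f\ge0$. It is enough to prove it for $\Omega=\ren$. Indeed, the inequalities below are invariant under dilations, so their best constants are the same in all balls $B_R$. By monotone convergence they equal those of $\ren$, and by monotonicity in the domain they equal those of any open set containing the origin.

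\subsection{Estimates in Lorentz spaces}

\begin{Theorem}\label{lorentz}
Let $0<\lambda<\Lambda$ and $1\le\sigma,\tau\le\infty$. The estimate
\begin{equation}\label{Lor}
\big\||u|^{p-1}\big\|_{m^{**},\tau}\le C\|f\|_{m,\sigma}
\end{equation}
holds for all solutions of \eqref{prob} in each of the following cases:
\begin{itemize}
\item[(i)] $\lambda<P(m)$ and $\sigma\le\tau$;
\item[(ii)] $\lambda=P(m)$, $\sigma=1$ and $\tau=\infty$.
\end{itemize}
In all other cases it fails for the model problem.
\end{Theorem}

\begin{proof}
Let $a=a_m$, $d:=\min\{a-\g,\bg-a\}$ and $E(t):=\min\{t^{\g-a},t^{\bg-a}\}^{p-1}$. The number $d$ has the sign of $P(m)-\lambda$. Since $N/m^{**}=(p-1)a$,
$$
r^{N/m^{**}}Sf(r)=\int_0^\infty E(\rho/r)\,\rho^{N/m}f^\#(\rho)\,\frac{d\rho}\rho.
$$
By Theorem \ref{upper} and Young's inequality on $((0,\infty),dt/t)$, estimate \eqref{Lor} holds for $\sigma\le\tau$ with constant
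\begin{equation}\label{young}
C\|E\|_{L^q(dt/t)},\qquad\frac1q=1+\frac1\tau-\frac1\sigma.
\end{equation}
This is at most $Cd^{-1/q}$ if $d>0$, and it is finite if $d=0$ and $q=\infty$.

Conversely, let $T\ge1$ and $f=\min\{1,|x|^{-N/m}\}\mathbf 1_{\{|x|<e^T\}}$, so that $\|f\|_{m,\sigma}\asymp T^{1/\sigma}$. We apply Theorem \ref{lower} for $T/3<\log r<2T/3$. It shows that the constant in \eqref{Lor} is at least
\begin{equation}\label{below}
c\,T^{1/\tau-1/\sigma}\int_0^{T/3}e^{-(p-1)d\xi}\,d\xi.
\end{equation}
This stays bounded as $T\to\infty$ only in cases (i) and (ii).
\end{proof}

\subsection{The sharp Calder\'on--Zygmund theorem}

Set $\sigma_m:=\frac{m(N-sp)}{N-spm}$. Since $m<\sigma_m<m^{**}$, inequality \eqref{best} below is stronger than \eqref{CZ}.

\begin{Theorem}\label{summ}
Let $\Omega$ be any open set and assume \eqref{hyp}.
\begin{itemize}
\item[(i)] If $\lambda<P(m)$ and $f\in L^m(\Omega)$, every solution of \eqref{prob} satisfies
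\begin{equation}\label{full}
\big\||u|^{p-1}\big\|_{L^{m^{**}}(\Omega)}+\big\|V|u|^{p-1}\big\|_{L^m(\Omega)}\le C(m,\lambda)\|f\|_{L^m(\Omega)}
\end{equation}
and
\begin{equation}\label{best}
\big\||u|^{p-1}\big\|_{m^{**},\sigma_m}\le\frac1{P(m)-\lambda}\,\|f\|_{m,\sigma_m}.
\end{equation}
\item[(ii)] In the model case the constant in \eqref{best} is optimal.
\item[(iii)] In the model case, as $\lambda\uparrow P(m)$, the best constant in \eqref{CZ} is comparable to
$$
(P(m)-\lambda)^{-1+\frac{sp}N}\ \hbox{ if }m\ne m_0,\qquad(\Lambda-\lambda)^{-1+\frac{sp}{2N}}\ \hbox{ if }m=m_0.
$$
The upper bounds hold under \eqref{hyp} alone.
\item[(iv)] In the model case, for every $\lambda\ge P(m)$ there is $0\le f\in L^m(\Omega)$ such that $u_f^{p-1}\notin L^{m^{**}}(\Omega)$.
\end{itemize}
\end{Theorem}

\begin{proof}
Write $a=a_m$ and $\sigma=\sigma_m$.

(i) By the Hardy--Littlewood inequality, $\|V|u|^{p-1}\|_{L^m}\le C\lambda\||u|^{p-1}\|_{m^{**},m}$. So \eqref{full} follows from Theorem \ref{lorentz}.

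By Fatou's lemma it suffices to prove \eqref{best} for energy solutions. Let $\beta=\hat a/a$. Test with $\int_0^u\min\{\beta|t|^{\beta-1},j\}\,dt$ and let $j\to\infty$. By monotone convergence,
$$
\E(|u|,|u|^\beta)\le\lambda\int_{\ren}\frac{(u^\#)^{n/a}}{|x|^{sp}}\,dx+\int_{\ren}f^\#(u^\#)^\beta\,dx.
$$
Put $U(r):=(r^au^\#(r))^{p-1}$, which belongs to $L^\sigma(dr/r)$ by Theorem \ref{lorentz}. We have $(p-1)\sigma=n/a$, $(p-1)(\sigma-1)=\beta$ and $N/m+a\beta=N$. Hence Corollary \ref{power} gives, in polar coordinates,
$$
(P(m)-\lambda)\int_0^\infty U^\sigma\frac{dr}r\le\int_0^\infty r^{N/m}f^\#\,U^{\sigma-1}\frac{dr}r.
$$
H\"older's inequality yields \eqref{best}.

(ii) Fix $a_-<\min\{a,n/p\}$ and $a_+>\max\{a,n/p\}$ in $\mathcal I$. Take a profile with $h(0)=1$, $\alpha$ monotone and $|\alpha'|\le C$, such that $\alpha=a_+$ for $z\le-T-1$, $\alpha=a$ on $[-T,T]$ and $\alpha=a_-$ for $z\ge T+1$. Let $\e_1=\min\{\e_0,sp\}$. By Lemma \ref{radial}, $v$ is a subsolution for the datum
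$$
f_T:=\Big(P(m)-\lambda+Ce^{-\e_1(T-|z|)_+}\Big)\frac{v^{p-1}}{|x|^{sp}},
$$
which is radially decreasing because $\e_1\le sp$. Thus $u_{f_T}\ge v$ by Lemma \ref{compar}. The function $|x|^av$ equals $1$ for $|z|\le T$ and decays exponentially in $|z|-T$. Therefore
$$
\|u_{f_T}^{p-1}\|_{m^{**},\sigma}\ge(2T)^{1/\sigma},\qquad\|f_T\|_{m,\sigma}\le(P(m)-\lambda)(2T)^{1/\sigma}+C,
$$
and we let $T\to\infty$.

(iii) Let $m\ne m_0$. Then $P(m)<\Lambda$, so the constants of Section \ref{sec:point} are uniform as $\lambda\uparrow P(m)$. Also $d\asymp P(m)-\lambda$, because $\Psi'(a)\ne0$. Take the second indices $m$ and $m^{**}$ in \eqref{Lor}. Both \eqref{young}, and \eqref{below} with $T=1/d$, are then comparable to $d^{-1+sp/N}$.

Let $m=m_0$, so that $(p-1)m^{**}=p_s^*$, and put $\mu=\sqrt{\Lambda-\lambda}$. For an energy solution $u$, the quantity $Q$ associated with $|u|$ in Lemma \ref{near} is at most $\int fu\le\|f\|_{L^m}\|u\|_{L^{p_s^*}}$. That lemma gives \eqref{CZ} with constant $C\mu^{-2+sp/N}$. For the converse take $\alpha=n/p-\mu\tanh(\mu z)$, that is, $v=|x|^{-n/p}\sech(\mu z)$. Lemma \ref{radial} gives $\mathcal N\le\Lambda+C\mu^2$. So $v\le u_f$ for $f=C\mu^2|x|^{-sp}v^{p-1}$. Since $\|f\|_{L^m}\asymp\mu^{2-1/m}$ and $\|v^{p-1}\|_{L^{m^{**}}}\asymp\mu^{-1/m^{**}}$, the best constant is at least $c\mu^{-2+sp/N}$.

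(iv) The best constant in \eqref{CZ} is nondecreasing in $\lambda$, so by (iii) it is infinite for $\lambda\ge P(m)$. Choose $f_j\ge0$ with $\|f_j\|_{L^m}=1$ and $\|u_{f_j}^{p-1}\|_{L^{m^{**}}}\ge4^j$. Then $f=\sum_{j\geq1}2^{-j}f_j$ belongs to $L^m$, and $u_f^{p-1}\ge2^{-j}u_{f_j}^{p-1}$ for every $j$.
\end{proof}

\begin{remark}
Theorem \ref{upper} also describes what happens beyond the threshold. Let $\lambda<\Lambda$, $|\Omega|=|B_R|<\infty$ and $m_+:=N/((p-1)\g+sp)$. By H\"older's inequality in \eqref{S}, if $f\in L^q(\Omega)$ with $q>m_+$, then $u^\#(r)\le Cr^{-\g}$. If $f\in L^{m_+}(\Omega)$, then
$$
u^\#(r)^{p-1}\le C\|f\|_{L^{m_+}}\,r^{-(p-1)\g}\big(\log(eR/r)\big)^{1-1/m_+},\qquad 0<r<R.
$$
\end{remark}

\subsection{Nonvariational data: weak formulation and differentiability}

If $\lambda<P(m)$, $V\ge0$ and $0\le f\in L^m(\Omega)$, the minimal solution is finite a.e., so it is a solution in the sense of Definition \ref{def}. The following standard argument (compare \cite{KMS}) shows that solutions do satisfy the equation.

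\begin{Proposition}\label{weak}
Let $\Omega$ be bounded, $\lambda<P(m)$ and $f\in L^m(\Omega)$. If $u$ is a solution, then $g:=V|u|^{p-2}u+f\in L^m(\Omega)$ and $\E(u,\varphi)=\int g\varphi$ for all $\varphi\in C_0^\infty(\Omega)$.
\end{Proposition}

\begin{proof}
Let $u_j$ be the approximating energy solutions and $g_j:=\mathcal Lu_j$. By \eqref{full}, $g_j$ is bounded in $L^m$. It converges a.e.\ to $g$, hence also in $L^1$. Fix $1<q<m^{**}$ and put $M_j:=1+|u_j(x)|+|u_j(y)|$. Testing with the bounded function $\int_0^{u_j}(1+|t|)^{-q}dt$ gives $\iint|\delta u_j|^pM_j^{-q}K\le C$. So $|\delta u_j|^{p-2}\delta u_j\,M_j^{-q/p'}$ converges weakly in $L^{p'}(K\,dx\,dy)$ to its pointwise limit.

The measure $|\delta\varphi|^pK\,dx\,dy$ is finite and its marginals have bounded densities. By \eqref{full} and Vitali's theorem, $M_j^{q/p'}\delta\varphi$ converges strongly in $L^p(K\,dx\,dy)$. Hence $\E(u_j,\varphi)\to\E(u,\varphi)$.
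\end{proof}

We end with the linear operator. In \cite[Theorem 4.9]{AMPP} the next conclusion is obtained for every order $s_1<s$, assuming $\lambda<J_s(m)$.

\begin{Proposition}
Let $p=2$, $K=k$, $1<m<\frac{2N}{N+2s}$ and $\lambda<P_s(m)$, and let $\Omega$ be any bounded open set. Every solution with $f\in L^m(\Omega)$ belongs to $W^{s,m^*}(\ren)$, where $m^*=\frac{mN}{N-ms}$, and $[u]_{W^{s,m^*}(\ren)}\le C\|f\|_{L^m(\Omega)}$.
\end{Proposition}

\begin{proof}
Put $D_sw(x,y):=|x-y|^{-s}(w(x)-w(y))$ and $d\pi:=|x-y|^{-N}dx\,dy$. By \eqref{full} and Fatou's lemma, it suffices to prove $\|D_s\G g\|_{L^{m^*}(\pi)}\le C\|g\|_{L^m}$ for bounded $g$, with $\G$ extended by linearity. The energy estimate says that $D_s\G$ maps $L^{m_0}$ to $L^2(\pi)$. By the Marcinkiewicz theorem, we only need to show that it maps $L^1$ to $L^{q,\infty}(\pi)$ for $q=N/(N-s)$.

Let $\mathcal R(x)=c|x|^{2s-N}$ be the Riesz kernel. The function $D_s\mathcal R$ is homogeneous of degree $s-N$. Restricting by symmetry to $|y|>|x|$ and rescaling $y$,
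$$
\pi\{|D_s\mathcal R|>t\}=2|B_1|\,t^{-q}\int_{|y|>1}\frac{|D_s\mathcal R(e_1,y)|^q}{|e_1-y|^N}\,dy.
$$
The integral is finite, as $|D_s\mathcal R(e_1,y)|\le C\min\{|e_1-y|^{1-s},|e_1-y|^{-s}\}$ there. For $g\ge0$, balayage \cite[Chapter IV]{L} gives $\G g=\mathcal R*(g-g')$, where $g'$ is a positive measure on $\ren\setminus\Omega$ of mass at most $\|g\|_{L^1}$. The space $L^{q,\infty}(\pi)$ is normable, and $\pi$ is invariant under simultaneous translations of $x$ and $y$. Hence $\|D_s\G g\|_{L^{q,\infty}(\pi)}\le C\|g\|_{L^1}$.
\end{proof}

\end{document}
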